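# Conformal Invariance and Its Breakdown in Real Time on a Quantum Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-size behavior of the real-time one-particle propagator of the inverse-square Bose gas on a ring, for every coupling $\lambda>0$. Distance and time are comparable to the circumference, and off the light cone. We prove that the conformal form holds at spacelike separation for all $\lambda$, and at timelike separation if and only if $\lambda<2$. For $\lambda\ge2$ we obtain the leading terms with their exact exponents, amplitudes and phases.

---

The correlations of a critical system on a cylinder follow from those in the plane by a conformal map [1]. For circumference $2\pi$, a scalar field with critical exponent $\eta$ has a two-point function proportional to

$$[\,2\cosh u-2\cos x\,]^{-\eta/2},\tag{1}$$

where $x$ runs around the cylinder and $u$ along it. Römer and Sutherland [2] read $x$ as position on a quantum ring. They compared the resulting equal-time law $|\sin(x/2)|^{-\eta}$ with data for several models, among them the gas with pair potential $g/r^2$. They also conjectured that (1) describes the dependence on time.

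For bosons with $g=2\lambda(\lambda-1)$ the exponent is $\eta=\lambda/2$, and the equal-time law is now a theorem. For $\lambda=1$ it follows from Widom's work on Toeplitz determinants [3]. For general $\lambda$ it is a case of a conjecture of Forrester and Frankel [4], proved by Chhaibi, Méliot, Najnudel and Nikeghbali [5]. At $\lambda=1$, Bourgade and Falconet [6] obtained asymptotics of the same type in imaginary time.

Less is known in real time, $u=it$. Exact propagators exist for special couplings and statistics [7], and the impenetrable gas on the line can be analyzed through Fredholm determinants [8]. Nonlinear Luttinger liquid theory [9,10] and form factor expansions [11] predict additional oscillating terms, carried by excitations far from the Fermi points. These terms may exceed the conformal one. The predictions rest on an effective Hamiltonian or on assumptions about the form factor series. Here we sum that series on the ring with a controlled error, for all real $\lambda>0$. The picture of deep holes dressed by soft modes is taken from Refs. [9–11].

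The Hamiltonian and its ground state are [12]

$$H_N=-\sum_{j=1}^N\partial_j^2+\sum_{i<j}\frac{\lambda(\lambda-1)}{2\sin^2\frac{x_i-x_j}{2}},\qquad \Psi_N\propto\prod_{i<j}|e^{ix_i}-e^{ix_j}|^\lambda .$$

For $\lambda<3/2$, this choice of $\Psi_N$ fixes the boundary condition at contact. Removing a boson at $x$ from $\Psi_{N+1}$ leaves the normalized state $\varphi_x\propto\Psi_N\prod_j|e^{ix}-e^{ix_j}|^\lambda$. The sound velocity is $\lambda N$, so we define the propagator by

$$G(x,t)=\big\langle\varphi_x,\;e^{-it(H_N-E_0)/\lambda N}\varphi_0\big\rangle ,$$

where $E_0$ is the energy of $\Psi_N$. At $t=0$ this is the normalized one-particle density matrix.

Put $\theta=1/\lambda$, $z_0=\lambda/2$ and $\gamma(z)=z^2/\lambda$. By Morris's integral [13], the mean of $\prod_j|1-e^{ix_j}|^{2z}$ in $\Psi_n$ is, for $z\ge0$,

$$Z_n(z)=\prod_{j=0}^{n-1}\frac{\Gamma(1+\lambda j)\,\Gamma(1+\lambda j+2z)}{\Gamma(1+\lambda j+z)^2}\sim{\rm const}\cdot n^{\gamma(z)} .$$

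Hence

$$W_0:=|\langle\Psi_N,\varphi_0\rangle|^2=Z_N(z_0)^2/Z_N(\lambda)\sim{\rm const}\cdot N^{-\lambda/2}.$$

With $q_\pm=e^{i(\pm x-t)}$, the conformal prediction for $G/W_0$ is

$$\mathcal C(x,t)=(1-q_+)^{-\lambda/4}(1-q_-)^{-\lambda/4}.$$

All powers take their principal values. This is (1) at $u=it$, multiplied by a phase $e^{i\lambda t/4}$ that reflects our zero of energy. It is singular on the light cone $x\pm t\in2\pi\mathbb Z$.

A hole can travel from $0$ to $x$ in time $t$ with any of the velocities

$$v_s=(x-2\pi s)/t,\qquad s\in\mathbb Z,\quad |x-2\pi s|<|t| ,$$

in units of the sound velocity. Let $w$ be their number. The separation is spacelike if $w=0$ and timelike otherwise.

A *sector* consists of nonnegative integers $m_+$, $m_-$ and $n_s$ with $\sum_sn_s=m_++m_-=m$. It describes $m_\pm$ holes taken from the two Fermi points, of which $n_s$ have velocity $v_s$. List these velocities with multiplicity as $v_{(1)}\ge\dots\ge v_{(m)}$, and put

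$$a_j^+=\tfrac12(1-v_{(m_++1-j)}),\qquad a_j^-=\tfrac12(1+v_{(m_++j)}).$$

To the sector we attach

$$\mathcal E=\theta\Big[m_+^2+m_-^2+\tfrac12\sum_sn_s(n_s-1)\Big]-\frac m2,$$

$$\Theta=-t\sum_\pm\sum_{j=1}^{m_\pm}\big[N(a_j^\pm)^2+\theta(2j-1)a_j^\pm\big],$$

$$\Lambda=\prod_\pm\Big[\prod_{j=0}^{m_\pm-1}\Gamma(\tfrac12-j\theta)^{-2}\prod_s\Big(\frac{1\mp v_s}2\Big)^{\theta n_s(1-2m_\pm)}\Big]\prod_{s<s'}\Big|\frac{v_s-v_{s'}}2\Big|^{2\theta n_sn_{s'}},$$

$$T=\Lambda\,e^{i\Theta}\prod_s\mathcal M_{n_s}(-it)\prod_\pm(1-q_\pm)^{-\gamma(z_0-m_\pm)},$$

where

$$\mathcal M_n(\omega)=(2\pi)^{n/2}(2\omega)^{-n/2-\theta n(n-1)/2}\prod_{j=1}^n\Gamma(j\theta).$$

The empty sector has $\mathcal E=0$ and $T=\mathcal C$.

**Theorem.** *Let $\lambda>0$, and let $\Delta=-\min\mathcal E$, the minimum being over all sectors. On every compact set of points $(x,t)$ disjoint from the light cone there is a $\delta>0$ such that, uniformly as $N\to\infty$,*

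$$G(x,t)=W_0\,N^{\Delta}\Big[\sum_{\mathcal E=-\Delta}T+O(N^{-\delta})\Big].\tag{2}$$

The minimum is easily found. If $w=0$, only the empty sector exists and $\Delta=0$. If $w\ge1$ and $m$ is fixed, $\mathcal E$ is least when the $m_\pm$ differ by at most one and the $n_s$ do likewise. Adding holes one at a time gives

$$\Delta=\sum_{r\ge1}\max\Big\{0,\ \frac12-\frac{2\lceil r/2\rceil-1+\lfloor (r-1)/w\rfloor}{\lambda}\Big\}.\tag{3}$$

The consequences are as follows.

* At spacelike separation, $G=W_0[\mathcal C+O(N^{-\delta})]$ for every $\lambda$. The equal-time law is the case $t=0$.
* For $\lambda<2$, the same formula holds everywhere off the light cone, however many times sound has circled the ring.
* At $\lambda=2$, the continuum analogue of the Haldane–Shastry chain, hole terms are as large as $\mathcal C$ at timelike separation.
* For $\lambda>2$, the timelike exponent is $\lambda/2-\Delta$, which is smaller than $\eta$. For $w=1$, further holes enter at $\lambda=4,10,12,18,20,\dots$. In particular $\Delta=\frac12-\frac1\lambda$ for $2\le\lambda\le4$, and $\Delta=1-\frac3\lambda$ for $4\le\lambda\le10$.

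We show at the end that the terms in (2) cannot cancel on any open set.

The proof has four steps. We factorize the spectral weights, localize the oscillating sum, discard the subleading configurations, and evaluate the rest. We may assume that $(x,t)$ stays in one component of the complement of the light cone, so that the allowed $s$ are fixed. Positive constants $c,C$ are independent of $N$ and uniform on the compact set.

We begin with the weights. The eigenfunctions of $H_N$ are $\Psi_NP_\kappa$, where $P_\kappa$ is the Jack polynomial labelled by integers $\kappa_1\ge\dots\ge\kappa_N$ [13]. Put

$$b=\lambda N/2,\qquad \ell_i=\kappa_i+\tfrac\lambda2(N+1-2i).$$

The momentum is $\sum\ell_i$ and the energy is $\sum\ell_i^2$. Therefore

$$G=\langle F\rangle,\qquad F(\kappa)=\exp\Big[ix\sum_i\ell_i-\frac{it}{2b}\Big(\sum_i\ell_i^2-E_0\Big)\Big].$$

The average is over the probabilities $W(\kappa)$, the squared overlaps of $\varphi_0$ with the normalized eigenfunctions. Kadell's integral [13,14] and the evaluation and norm formulas for $P_\kappa$ [15] give

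$$W(\kappa)\propto\frac{\prod_{i<j}V_\lambda(\ell_i-\ell_j)}{\prod_i\Gamma(b+1-\ell_i)^2\,\Gamma(b+1+\ell_i)^2},\qquad V_\lambda(d)=\frac{\Gamma(d+1)\Gamma(d+\lambda)}{\Gamma(d)\Gamma(d+1-\lambda)} .\tag{4}$$

This is one of Olshanski's $zw$-measures [16].

For a partition $\mu$ with column lengths $\mu_j'$, let $h_{ij}=\mu_i-j+\lambda(\mu'_j-i)$ and

$$M_z(\mu)=\prod_{(i,j)\in\mu}\frac{[z+\lambda(i-1)-(j-1)]^2}{(h_{ij}+1)(h_{ij}+\lambda)} .$$

We use three known identities. The first is the hook formula: if $\mu$ has at most $n$ rows and $y_i=\mu_i+\lambda(n-i)$, then

$$M_z(\mu)=\prod_{i=1}^n\frac{\Gamma(\lambda)\,(-z-\lambda(i-1))_{\mu_i}^2}{\Gamma(y_i+1)\Gamma(y_i+\lambda)}\prod_{i<j}V_\lambda(y_i-y_j),\tag{5}$$

where $(\cdot)_k$ is the rising factorial. It also applies to columns, since $M_z$ is unchanged by $(\mu,z,\lambda)\to(\mu',-\theta z,\theta)$. The other two are

$$\sum_{|\mu|=n}M_z(\mu)=\frac{(\gamma(z))_n}{n!},\qquad\text{so that}\qquad\sum_\mu M_z(\mu)q^{|\mu|}=(1-q)^{-\gamma(z)}\quad(|q|<1),\tag{6}$$

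$$\sum_{\mu'_1\le n}M_z(\mu)\prod_{(i,j)\in\mu}\frac{\lambda(n-i)+j+\lambda-1}{\lambda(n-i)+j}=Z_n(z)\qquad(z\ge0).\tag{7}$$

Equation (6) is the normalization of Kerov's $z$-measures [17]. Equation (7) is Parseval's identity for the Jack expansion of $\prod_j(1-e^{ix_j})^z$ [13,15].

Write $\kappa=(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1)$ with partitions $\mu,\nu$. Then

$$W(\kappa)=W_0\,\mathcal W(\mu)\,\mathcal W(\nu)\prod_{(i,j)\in\mu}\ \prod_{(i',j')\in\nu}S\big(\lambda(N+1-i-i')+j+j'-1\big),\tag{8}$$

where

$$\mathcal W(\mu)=M_{z_0}(\mu)\prod_{(i,j)\in\mu}\rho\big(\lambda(N-i)+j\big),\qquad \rho(D)=\frac{D(D+\lambda-1)}{(D+\lambda/2)^2},$$

$$S(d)=\frac{V_\lambda(d+1)V_\lambda(d-1)}{V_\lambda(d)^2}=1-\frac{\lambda(2d^2-\lambda)}{d^2[d^2-(1-\lambda)^2]} .$$

For empty $\nu$, (8) follows by comparing (4) with (5) at $n=N$. For empty $\mu$ it follows by reflection. In general, only the pair factors joining a row of $\mu$ to a row of $\nu$ fail to separate, and they telescope into the product of $S$.

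The arguments satisfy $d\ge1+\lambda$ and $D\ge1$. Hence

$$0<S<1,\qquad 0<\rho(D)\le1-\frac{3}{4D+2\lambda}.$$

In particular $W\le W_0\mathcal W(\mu)\mathcal W(\nu)$, and $\rho\le e^{-c/N}$ for boxes with $j\le N$.

Moreover, $\rho(D)$ is the factor in (7), with $n=N$, multiplied by $(1+\lambda/2D)^{-2}$. This multiplier is also at most $e^{-c/N}$ when $j\le N$. With $\|\kappa\|=N^{-1}\sum_i\min(|\kappa_i|,N)$ we obtain

$$\langle e^{c\|\kappa\|}\rangle\le W_0Z_N(z_0)^2\le C.\tag{9}$$

Finally, let $\mu^*$ be $\mu$ with its first row or first column deleted, and let $k$ be the length of that line. Put $z'=z+\lambda$ for a row and $z'=z-1$ for a column. Hooks in the deleted line are at least as large as they would be if the line stood alone. Equation (5) and Stirling's formula then give

$$M_z(\mu)\le C_z\,k^{\gamma(z)-\gamma(z')-1}M_{z'}(\mu^*).\tag{10}$$

The second step is a stationary phase principle for the sum over $\kappa$. The intervals $[\ell_i-\lambda/2,\ell_i+\lambda/2]$ do not overlap. Call their union $I_\kappa$, so that the Fermi sea is $I_0=[-b,b]$. Define

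$$X_\kappa[g]=\int g(u/b)\,(1_{I_\kappa}-1_{I_0})(u)\,du,$$

$$f(\xi)=e^{i(x-t\xi)},\qquad g_0=\frac{(1-f)(1-1/f)}{(\xi^2+4)^2},\qquad\phi=(\xi^2-1)g_0 .$$

On the real axis $g_0\ge0$, so

$$\sigma(\kappa):=bX_\kappa[\phi]=b\int_{I_\kappa\triangle I_0}|\phi(u/b)|\,du\ \ge0 .\tag{11}$$

The quantity $\sigma$ penalizes excitations away from the Fermi points and from the stationary points $f=1$. We show that a damping factor $e^{-\tau\sigma}$ may be inserted into $\langle F\rangle$ at small cost.

Let $\mathcal B_a$ be the Banach space of bounded holomorphic functions on $|{\rm Im}\,\zeta|>a$, with $\frac12\le a\le1$. The function $J_\kappa(\zeta)=X_\kappa[(\zeta-\cdot)^{-1}]$ belongs to it. Moving the intervals one at a time shows that $\|J_\kappa\|\le C\|\kappa\|\le CN$.

A *symbol of level $a$* is an entire function $A$ on $\mathcal B_a$, possibly depending on $N$, such that

$$|A(J)|\le C(1+\|J\|)^Ce^{C\|J\|/N}.\tag{12}$$

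By Cauchy's estimate, its derivative obeys a bound of the same form. We write $A(\kappa)=A(J_\kappa)$, so that $|A(\kappa)|\le C(1+\|\kappa\|)^C$. By (9), $\langle|A|\rangle\le C$. Put $F_\tau=Fe^{-\tau\sigma}$.

**Lemma 1.** *Let $A$ be a symbol of level $a$, and let $\frac12\le a''<a$. For all sufficiently small $\tau\ge0$ there is a symbol $\mathcal L_\tau A$ of level $a''$, continuous in $\tau$ and with constants uniform in $\tau$, such that*

$$\langle F_\tau\,\sigma A\rangle=\langle F_\tau\,\mathcal L_\tau A\rangle .$$

*Proof.* We use the mechanism behind Nekrasov's equations for discrete log-gases [18]. The rates

$$r_i^\pm(\kappa)=(b\mp\ell_i)^2\prod_{j\ne i}\frac{\ell_i-\ell_j\pm\lambda}{\ell_i-\ell_j}$$

vanish when $\kappa\pm e_i$ is not ordered. By (4) they satisfy detailed balance,

$$W(\kappa)\,r_i^+(\kappa)=W(\kappa+e_i)\,r_i^-(\kappa+e_i).$$

Rates of this kind appear for $\lambda=1$ in Ref. [19].

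Put $\xi_i=\ell_i/b$. The move $\kappa\to\kappa+e_i$ increases $X_\kappa[g]$ by $b^{-1}\nabla g(\xi_i)$, where

$$\nabla g(\xi)=b\int_{-\lambda/2}^{\lambda/2}\Big[g\Big(\xi+\frac{u+1}b\Big)-g\Big(\xi+\frac ub\Big)\Big]du=\lambda g'(\xi)+O(1/N).$$

The move therefore multiplies $F_\tau$ by $f_\tau(\xi_i)$ and adds $U_{\xi_i}/b$ to $J_\kappa$, where

$$f_\tau(\xi)=f\big(\xi+\tfrac1{2b}\big)e^{-\tau\nabla\phi(\xi)},\qquad U_\xi(\zeta)=\nabla[(\zeta-\cdot)^{-1}](\xi).$$

Fix $a'$ with $a''<a'<a$. On the strip $|{\rm Im}\,\xi|\le a'$, the map $\xi\mapsto U_\xi\in\mathcal B_a$ is bounded and holomorphic. For functions on this strip we use the norm $\|g\|_*=\sup(1+|\xi|)^4|g(\xi)|$.

For any $\psi$ of finite norm, detailed balance gives

$$\Big\langle F_\tau\sum_i\big[r_i^+g_+(\xi_i)-r_i^-g_-(\xi_i)\big]\Big\rangle=0,\tag{13}$$

where, with $J=J_\kappa$,

$$g_+(\xi)=\psi(\xi)f_\tau(\xi)A(J+U_\xi/b),\qquad g_-(\xi)=\psi(\xi-1/b)A(J).$$

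The sums converge absolutely, because the products in $r_i^\pm$ are nonnegative and add up to $N$.

To evaluate the sums in (13), note that

$$\prod_j\frac{u-\ell_j+\lambda/2}{u-\ell_j-\lambda/2}=\exp\int_{I_\kappa}\frac{du'}{u-u'}=\frac{u+b}{u-b}\,e^{J_\kappa(u/b)/b}.$$

Let $\Sigma$ be the positively oriented boundary of the strip. For holomorphic $g$ of finite norm, the residue theorem gives

$$\frac\lambda b\sum_ir_i^\pm g(\xi_i)=\pm\frac{b^2}{2\pi i}\int_\Sigma Q_\pm(\xi)\,e^{\pm J(\xi\pm1/N)/b}\,g(\xi)\,d\xi,$$

$$Q_\pm=(\xi\mp1)^2\Big(\frac{\xi\pm1/N+1}{\xi\pm1/N-1}\Big)^{\pm1}.$$

Now expand the exponential to first order. The constant term contributes a single residue, $\frac12\lambda^2g(\pm(1-1/N))$. In the linear term we use two estimates valid on $\Sigma$ for $J\in\mathcal B_{a''}$:

$$Q_\pm=\xi^2-1+O\big((1+|\xi|)^2/N\big),\qquad J(\xi\pm1/N)=J(\xi)+O(\|J\|/N).$$

The result is

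$$\frac\lambda b\sum_ir_i^\pm g(\xi_i)=bY[g]+R^\pm[g],\qquad Y[g]=\frac1{2\pi i}\int_\Sigma(\xi^2-1)\,g\,J\,d\xi .\tag{14}$$

Here $R^\pm$ is linear in $g$, entire in $J$, and bounded by $C\|g\|_*(1+\|J\|)^2e^{\|J\|/b}$. At $J=J_\kappa$ we have $Y[g]=X_\kappa[(\xi^2-1)g]$, so $bY[g_0]=\sigma$.

It remains to choose $\psi$. Since $\phi$ contains the factor $(1-f)^2$, the function $\phi'/(1-f)$ is bounded and holomorphic on $|{\rm Im}\,\xi|\le1$. Hence

$$1-f_\tau=(1-f)(1+\tau\chi_\tau)+O(1/N)$$

with $\chi_\tau$ uniformly bounded and holomorphic. For small $\tau$ take

$$\psi=\frac{1-1/f}{(\xi^2+4)^2(1+\tau\chi_\tau)} .$$

Then $g_+-g_-=-g_0A(J)+\tilde g/b$, where $\tilde g$ is entire in $J$ and $\|\tilde g\|_*$ obeys (12). Substituting (14) into (13) proves the lemma, with

$$\mathcal L_\tau A=Y[\tilde g]+R^+[g_+]-R^-[g_-].\qquad\square$$

Fix a small $\epsilon\in(0,\frac18)$ and put $\tau_0=N^{-\epsilon}$. From now on constants may depend on $\epsilon$, except for $c$ and $C$ in exponents of $N$.

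By Lemma 1, $\partial_\tau\langle F_\tau A\rangle=-\langle F_\tau\mathcal L_\tau A\rangle$, and so

$$\langle F_\tau A\rangle=\langle F_{\tau_0}A\rangle+\int_\tau^{\tau_0}\langle F_{\tau'}\mathcal L_{\tau'}A\rangle\,d\tau' .$$

Start from $A=1$ and $\tau=0$. Iterate this identity $k$ times, with levels decreasing from $1$ to $\frac12$. Since $|F_\tau|\le1$, the $k$-fold integral is $O(\tau_0^k)$. Choosing $k\epsilon>\lambda/2+1$ gives

$$G=\langle F_{\tau_0}B\rangle+O(W_0/N),\qquad B=1+\tau_0B_1,\tag{15}$$

where $B_1$ is a symbol. By (9) and the damping factor, we may restrict the average in (15) to

$$\mathcal G=\{\kappa:\ \sigma\le N^{2\epsilon},\ \|\kappa\|\le\log^2N\}.$$

The error is smaller than any power of $N$. On $\mathcal G$ we have $|B|=O(N^\epsilon)$.

The third step uses absolute values only. Off the light cone $f(\pm1)\ne1$. We can therefore fix a small $c_0$ such that $|\phi|\ge c|\xi^2-1|$ for real $\xi$ within $4c_0\max(1,\theta)$ of $\pm1$. Call a row or column *long* if its length is at least $c_0N$. A column of length $k$ is assigned the velocity $1-2k/N$ if it belongs to $\mu$, and $-1+2k/N$ if it belongs to $\nu$.

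**Lemma 2.** *For $\kappa\in\mathcal G$, the following statements hold for $\mu$, and likewise for $\nu$.*

*(i) Deleting the long rows and columns leaves a partition $\bar\mu$ with $|\bar\mu|\le CN^{2\epsilon}$.*

*(ii) A long column either has velocity within $CN^{\epsilon-1/2}$ of some $v_s$, or has length at least $N-CN^{2\epsilon}$. In the second case we call it full.*

*(iii) The lengths of long rows lie in a set $\mathcal R$, independent of $\kappa$, with*

$$\sum_{k\in\mathcal R}k^{-1-\alpha}\le C_\alpha N^{-\alpha-\delta_0}\qquad(\alpha\ge2\lambda),\qquad\delta_0=\min(\tfrac14,\tfrac\lambda8).$$

*Proof.* Row $i$ of $\mu$ corresponds to the interval $[b+\mu_i-\lambda i,\ b+\mu_i-\lambda(i-1)]$ in $I_\kappa$. Column $j$ corresponds to the unit gap $[b+j-1-\lambda\mu'_j,\ b+j-\lambda\mu'_j]$ in its complement.

Consider a row that is not long and has $\mu_i\ge\lambda i$. It contains at most $\mu_i-\lambda i+1$ boxes with $j\ge\lambda i$, and it contributes at least $c(\mu_i-\lambda i+1)$ to (11). Similarly, a column that is not long contributes at least $c$ times its number of boxes with $j<\lambda i$. Thus $|\bar\mu|\le C\sigma$, which is (i).

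The bound on $\|\kappa\|$ allows only $O(\log^2N)$ long lines. Since $\phi'$ is bounded, (11) gives $|\phi(\xi)|\le CN^{2\epsilon-1}$ at $\xi=1-2k/N$ for a long column of length $k$. The same bound holds at $\xi=1+k/b$ for a long row.

On $[-1,1-2c_0]$, the function $\phi$ has only a simple zero at $-1$ and double zeros at the $v_s$. This gives (ii).

For a long row with $k\le N^{17/16}$, the bound gives $|1-f(1+k/b)|\le N^{-1/4}$. Since $|1-f(1)|\ge c$, this forces $|t|k\ge cN$. The condition therefore holds for only a fraction $O(N^{-1/4})$ of the integers in each dyadic block. The rows with $k>N^{17/16}$ contribute $O(N^{-17\alpha/16})$ to the sum. This gives (iii). $\square$

We now sum $\mathcal W(\mu)$ over partitions obeying Lemma 2. Let $p$ and $m$ be the numbers of long rows and long columns. Fix an integer $K>\lambda$ with $K\delta_0\ge\lambda/4+1$. There are four cases.

(a) Suppose $p\ge K$. Delete $K$ rows by (10), and sum over their lengths by (iii). Bound the sum over the remainder by (7), with $n=N-K$ and $z=z_0+K\lambda$. The exponents $\gamma$ telescope, and the total is at most $CN^{\lambda/4-K\delta_0}\le C/N$.

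(b) Suppose $p<K\le m$. Delete the $p$ rows and then $K$ columns. By (ii), each column has $O(N^{1/2+\epsilon})$ possible lengths. Every remaining box has $\rho\le e^{-c/N}$, so (6) bounds the sum over the remainder by $CN^{\gamma(z_0+p\lambda-K)}$. The total is at most $CN^{\lambda/4-K(1/2-\epsilon)}\le C/N$.

(c) Suppose $1\le p<K$ and $m<K$. Delete all long lines. By (i) and (6), the remainder contributes at most $N^{C\epsilon}$. With $z=z_0+p\lambda-m$, the total is at most $N^{\gamma(z_0)-\gamma(z)-m/2+C\epsilon}$. Completing the square gives

$$\gamma(z)+\frac m2-\gamma(z_0)=\frac{(z-\lambda/4)^2}\lambda-\frac\lambda{16}+\frac{p\lambda}2\ \ge\ \frac{7\lambda}{16}.$$

So the total is at most $N^{-7\lambda/16+C\epsilon}$.

(d) Suppose $p=0$ and $m<K$. Let the long columns have lengths $k_1\ge\dots\ge k_m$. The boxes of $\bar\mu$ change only hooks of size at least $cN$ in these columns. Thus (5) gives

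$$M_{z_0}(\mu)=\beta_m\prod_jk_j^{\theta(1-2m)}\prod_{i<j}V_\theta\big(k_i-k_j+\theta(j-i)\big)\,M_{z_0-m}(\bar\mu)\,\big[1+O(N^{2\epsilon-1})\big],\tag{16}$$

where

$$\beta_m=\prod_{j=0}^{m-1}\Gamma(\theta)\,\Gamma(\tfrac12-j\theta)^{-2},\qquad V_\theta(d)=d^{2\theta}[1+O(1/d)].$$

Suppose that $l$ columns are full and $n_s$ have velocity near $v_s$. Summing (16) over this class gives at most $N^{-\mathcal E'+C\epsilon}$, where

$$\mathcal E'=\theta m^2-\frac{m-l}2+\frac\theta2\sum_sn_s(n_s-1)\ \ge\ -\Delta+\theta l .$$

The inequality follows by comparison with the sector $(m-l,0,(n_s))$.

Altogether the sum of $\mathcal W(\mu)$ is at most $N^{\Delta+C\epsilon}$, and the same holds for $\nu$. Hence the configurations in which either partition falls under (a), (b) or (c) have total weight at most $W_0N^{\Delta-c+C\epsilon}$.

Now let both partitions fall under (d), and let one have a full column. The other then has at most $CN^{2\epsilon}$ rows, and so no long column. These configurations have total weight at most $W_0N^{\Delta-\theta+C\epsilon}$.

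For small $\epsilon$, both contributions are absorbed in the error term of (2).

The remaining configurations fall into finitely many sectors, and the last step is to evaluate each one. Here $m_+$ and $m_-$ count the long columns of $\mu$ and $\nu$, and $m=m_++m_-$. The constraint $\mu_1'+\nu_1'\le N$ says that the long columns of $\mu$ have velocities at least as large as those of $\nu$. We can therefore order all the velocities as

$$\xi_{(1)}\ge\dots\ge\xi_{(m)},\qquad \xi_{(r)}=v_{(r)}+2y_r/\sqrt N ,$$

with the first $m_+$ belonging to $\mu$. Each $y_r$ runs over a lattice of spacing $N^{-1/2}$.

We sum over the domain $|y_r|\le C_1N^\epsilon$, $|\bar\mu|,|\bar\nu|\le C_1N^{2\epsilon}$, with $C_1$ large enough to include the part of $\mathcal G$ in this sector. On this domain $\|\kappa\|=O(1)$. Its points outside $\mathcal G$ thus have $\sigma>N^{2\epsilon}$ and are negligible. Write

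$$\epsilon_N=N^{-\min(\theta,1/2)+C\epsilon}.$$

We expand $W$, $F$, $\sigma$ and $B$ in turn.

For $W$ we use (8), together with $\log\rho=-1/D+O(D^{-2})$ and $\log S=-2\lambda/d^2+O(d^{-3})$. The factors $\rho$ and $S$ involving a box of $\bar\mu$ or $\bar\nu$ multiply to $1+O(\epsilon_N)$. The factors $\rho$ in a long column of length $k$ multiply to $(1-k/N)^\theta[1+O(1/N)]$. For long columns of $\mu$ and $\nu$ with lengths $k$ and $k'$, put $d=N-k-k'+1$. The factors $S$ joining them multiply to

$$\Big[\frac{N\,d}{(N-k)(N-k')}\Big]^{2\theta}\,[1+O(1/d)].$$

Combining these with (16) for both partitions, we find

$$\frac W{W_0}=N^{-\mathcal E-m/2}\,\Gamma(\theta)^m\Lambda\,\Big[{\prod_{r<r'}}'\,|y_r-y_{r'}|^{2\theta}+O(\epsilon_N)\Big]M_{z_0-m_+}(\bar\mu)\,M_{z_0-m_-}(\bar\nu).\tag{17}$$

The prime restricts the product to pairs with $v_{(r)}=v_{(r')}$.

For $F$, column $j$ of $\mu$ or $\nu$, of length $k$, contributes the phase

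$$k(\pm x-t)+\frac{tk^2}N-\theta t(2j-1)\frac kN .$$

For a long column, $\pm x-t\equiv-2ta_j^\pm$ modulo $2\pi$. The first two terms then equal $ty_r^2-tN(a^\pm_j)^2$ modulo $2\pi$, where $y_r$ is the coordinate of that column. Each box of $\bar\mu$ or $\bar\nu$ contributes a factor $q_\pm[1+O(N^{2\epsilon-1})]$. Hence

$$F=e^{i\Theta}\,e^{it\sum y_r^2}\,q_+^{|\bar\mu|}q_-^{|\bar\nu|}\,[1+O(\epsilon_N)].\tag{18}$$

For $\sigma$, first keep only the long columns. Then $I_\kappa\triangle I_0$ consists of $m$ unit gaps and the two intervals $[b,b+m_+]$ and $[-b-m_-,-b]$. Adding the other boxes one at a time gives

$$\sigma=\sigma_0+\sum_r\lambda|\phi''(v_{(r)})|\,y_r^2+c_+|\bar\mu|+c_-|\bar\nu|+O(\epsilon_N),\tag{19}$$

where $c_\pm=\lambda|\phi'(\pm1)|$ and $\sigma_0$ is a bounded constant. The coefficients of $y_r^2$, $|\bar\mu|$ and $|\bar\nu|$ are bounded below by a positive constant.

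For $B$, any two points of the domain differ by $O(N^{1/2+\epsilon})$ boxes. Their functions $J_\kappa$ therefore differ by $O(N^{\epsilon-1/2})$ in norm. By Cauchy's estimate,

$$B=B_*+O(\epsilon_N),\qquad B_*=1+O(\tau_0),\tag{20}$$

with $B_*$ constant on the domain. This constancy is essential, because an error of order $\tau_0$ would not be small when summed in absolute value.

Insert (17)–(20) into (15). By (6), the error terms sum to $O(W_0N^{-\mathcal E}\epsilon_N)$. Replacing the lattice sum over $y$ by $N^{m/2}$ times an integral costs an error of the same form, since the integrand is Hölder continuous with exponent $\min(1,2\theta)$ and constant $N^{C\epsilon}$. The damping then lets us remove the upper limits on $|y_r|$, $|\bar\mu|$ and $|\bar\nu|$.

By (6), the sums over $\bar\mu$ and $\bar\nu$ equal $(1-q_\pm e^{-\tau_0c_\pm})^{-\gamma(z_0-m_\pm)}$. The integral over $y$ factorizes into Mehta integrals [13],

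$$\Gamma(\theta)^n\int_{y_1>\dots>y_n}\prod_{i<j}(y_i-y_j)^{2\theta}\,e^{-\omega\sum y_j^2}\,dy=\mathcal M_n(\omega)\qquad({\rm Re}\,\omega>0),$$

taken at $n=n_s$ and $\omega=-it+\tau_0\lambda|\phi''(v_s)|$.

We have $|1-q_\pm|\ge c$, and $|t|\ge c$ whenever $w\ge1$. Setting $\tau_0=0$ in these closed forms therefore changes them by $O(\tau_0)$. The sector contributes

$$W_0N^{-\mathcal E}\,[\,T+O(\tau_0)+O(\epsilon_N)\,].$$

Only finitely many sectors occur, so those with $\mathcal E>-\Delta$ are smaller than $W_0N^\Delta$ by a fixed power of $N$. Every minimizing sector has $m_\pm<K$ and is included. Taking $\epsilon$ small enough proves the theorem. $\square$

A further consequence of (2) is that the threshold $\lambda=2$ and the exponent (3) are sharp.

**Corollary.** *Let $\lambda\ge2$. Let $U$ be an open disc of timelike points whose closure avoids the light cone. Then*

$$\liminf_{N\to\infty}\ N^{-\Delta}\int_U\big|G/W_0-\mathcal C\big|\,dx\,dt>0 .$$

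*Proof.* Since $\lambda\ge2$, some minimizing sector has $m\ge1$. Removing a hole from it cannot lower $\mathcal E$, so $2m_\pm-1\le\lambda/2$. Every argument $\frac12-j\theta$ in $\Lambda$ is then positive, and $T\ne0$.

The coefficient of $N$ in $\Theta$ is, up to an additive constant,

$$\Theta_0=-\frac{mt}4+\frac{(m_+-m_-)x}2-\frac1{4t}\sum_sn_s(x-2\pi s)^2 .$$

This function determines $m_+$, $m_-$ and $\sum_ssn_s$. Keep $m_\pm$ fixed, and choose the minimizing sector with the largest $\sum_ssn_s$. It is unique, because the $n_s$ differ by at most one. Its $\Theta_0$ thus differs from zero, and from that of every other minimizing sector, by a nonconstant real-analytic function.

Divide $N^{-\Delta}(G/W_0-\mathcal C)$ by the chosen $T$, whose modulus is independent of $N$ and bounded below on $U$. Then integrate over $U$. By (2) and the Riemann–Lebesgue lemma, the integral tends to the area of $U$. $\square$

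Two regimes are left open: the light cone itself, and times $t$ that grow with $N$. For the latter we offer only a conjecture. At large $\lambda$, equation (3) gives $\Delta\simeq\lambda w/[8(w+1)]$. The timelike exponent thus falls from about $7\lambda/16$ at $w=1$ toward $3\lambda/8$ as sound repeatedly circles the ring. We expect the limiting value to govern a range of slowly growing times as well. Deciding this would require a version of Lemma 1 that is uniform in $t$.

---

[1] J. L. Cardy, J. Phys. A **17**, L385 (1984).

[2] R. A. Römer and B. Sutherland, *Conformal Invariance in Periodic Quantum Chains*, arXiv preprint (March 1993).

[3] H. Widom, Amer. J. Math. **95**, 333 (1973).

[4] P. J. Forrester and N. E. Frankel, J. Math. Phys. **45**, 2003 (2004).

[5] R. Chhaibi, P.-L. Méliot, J. Najnudel and A. Nikeghbali, arXiv:2611.02205, Theorem A.

[6] P. Bourgade and H. Falconet, *Liouville quantum gravity from random matrix dynamics*, arXiv:2206.03029.

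[7] F. D. M. Haldane and M. R. Zirnbauer, Phys. Rev. Lett. **71**, 4055 (1993); Z. N. C. Ha, Phys. Rev. Lett. **73**, 1574 (1994); F. Lesage, V. Pasquier and D. Serban, arXiv:hep-th/9405008.

[8] F. Göhmann, K. K. Kozlowski, M. D. Minin and A. Weiße, arXiv:2611.08350, and references therein.

[9] A. Imambekov, T. L. Schmidt and L. I. Glazman, arXiv:1110.1374.

[10] A. Shashi, L. I. Glazman, J.-S. Caux and A. Imambekov, arXiv:1103.4176.

[11] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, arXiv:1206.2630; K. K. Kozlowski, arXiv:1903.00207.

[12] B. Sutherland, Phys. Rev. A **4**, 2019 (1971); **5**, 1372 (1972).

[13] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010), Chaps. 4, 11 and 12.

[14] K. W. J. Kadell, Adv. Math. **130**, 33 (1997).

[15] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Sec. VI.10.

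[16] G. Olshanski, Funct. Anal. Appl. **37**, 281 (2003).

[17] S. V. Kerov, Funct. Anal. Appl. **34**, 41 (2000); A. Borodin and G. Olshanski, arXiv:math-ph/0210048, Proposition 1.1.

[18] A. Borodin, V. Gorin and A. Guionnet, Publ. Math. IHÉS **125**, 1 (2017).

[19] A. Borodin and G. Olshanski, J. Funct. Anal. **263**, 248 (2012).
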